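\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the exact distribution of level crossings of Gaussian Hermitian pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B$ be independent GUE matrices of size $n$. For every $n$, we compute the mean distribution of the complex numbers $z$ for which $A+zB$ has a multiple eigenvalue. This extends the formula of Gr{\o}sfjeld, Shapiro and Zarembo for $n=2$. We then solve a problem of Shapiro on the rate of convergence as $n\to\infty$. The rate is $1/n$ for smooth test functions, with an explicit first correction, while the Wasserstein distance from the mean distribution to the uniform one is $(\log n)/n+O(1/n)$. The results extend to Hermitian matrix polynomials of any degree.
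\end{abstract}

\section{Introduction and Main Result}

The eigenvalues of a matrix that depends analytically on a parameter $z$ are branches of a multivalued function. The values of $z$ at which two of them meet are called \emph{level crossings}, or exceptional points, and they limit the convergence of perturbation series \cite{Kato}. A generic Hermitian pencil $A+zB$ has no real level crossing, but it has $n(n-1)$ complex ones. Their distribution for random matrices has been studied at least since \cite{ZVW}; see also \cite{SZ}.

Fix $n\ge2$ and $d\ge1$. Let $H_0,\dots,H_d$ be independent $n\times n$ GUE matrices, with density proportional to $\exp(-\tr H^2/2)$, and put
\[
H(z)=\sum_{k=0}^d\binom dk^{1/2}H_k\,z^k .
\]
The pencil is the case $d=1$. The discriminant $D(z)$ of the characteristic polynomial of $H(z)$ has, almost surely, degree $N=dn(n-1)$. We project its roots stereographically to the unit sphere $\Sp^2$. Their empirical probability measure is denoted by $\mu_n$, its expectation by $\bar\mu_n$, and the uniform probability measure by $\sigma$. The coordinate
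\[
Y=\frac{2\im z}{1+|z|^2}\in[-1,1]
\]
vanishes on the real axis and is uniformly distributed under $\sigma$.

Gr{\o}sfjeld, Shapiro and Zarembo \cite{GSZ} showed that the mean distribution is uniform for pencils of complex Gaussian matrices without symmetry. For GUE pencils with $n=2$ they found instead a density proportional to $|Y|$, and they studied larger $n$ numerically. To our knowledge, no formula has been published for $n\ge3$.

More recently, Shapiro \cite{Shapiro} studied the limit $n\to\infty$ through the logarithmic energy of the eigenvalues, a reduction that we also use. In \cite[Section 10, Problem 4]{Shapiro} he asks for a quantitative rate. He suggests a first correction of size $O(n^{-1}\log n)$ in suitable weak norms, with an explicit profile in $Y$.

We determine both the finite-$n$ law and the rate. For $j,k\ge0$ and $0\le m\le j+k$, let
\begin{equation}\label{U}
U_{jk}^m=\left(\frac{m!\,(j+k-m)!}{2^{j+k}\,j!\,k!}\right)^{1/2}[t^m]\,(1+t)^j(1-t)^k ,
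\end{equation}
where $[t^m]$ extracts a coefficient, and let $U^m_{jk}=0$ for $m>j+k$. Define
\[
\pi_m=\frac{2}{n(n-1)}\sum_{j,k=0}^{n-1}(U^m_{jk})^2\quad(m\text{ odd}),\qquad
q_i=\sum_{k\ge i}\pi_{2k+1},\qquad c_i=\frac1{4^i}\binom{2i}{i}.
\]
We will see that $\pi_1,\pi_3,\dots,\pi_{2n-3}$ is a probability distribution. To each $y\in[0,1]$ we attach the numbers
\begin{equation}\label{taus}
\tau=(1-y^2)^{d/2},\qquad s=\sqrt{1-\tau^2}.
\end{equation}
Thus $s\ge y$, with equality for the pencil.

\begin{teo}[Main Theorem]\label{main}
For all $n\ge2$ and $d\ge1$, the measure $\bar\mu_n$ is invariant under rotations about the $Y$-axis and under $Y\mapsto-Y$. For $0\le y\le1$,
\[
F_n(y):=\bar\mu_n\big(|Y|\le y\big)=y\,s\sum_{i=0}^{n-2}c_i\,q_i\,\tau^{2i}.
\]
In particular, for the pencil, $F_n(y)=y^2\sum_{i=0}^{n-2}c_iq_i(1-y^2)^i$.
\end{teo}

For a function $f$ on $\Sp^2$, let $f_0(y)$ be its average over the two circles $|Y|=y$. We write $\Delta$ for the spherical Laplacian and $W_1$ for the Wasserstein distance associated with the geodesic metric.

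\begin{teo}\label{rates}
Fix $d\ge1$. All constants below depend only on $d$.
\begin{enumerate}
\item[(i)] Uniformly in $0<y\le1$,
\[
F_n(y)=y-\frac2n\,\frac{y\tau^2}{s^2}+O\!\left(\frac{y\tau^2}{n^{3/2}s^3}\right).
\]
\item[(ii)] For every $f\in C^2(\Sp^2)$,
\begin{gather}
\int f\,d\bar\mu_n-\int f\,d\sigma=\frac2n\int_0^1\frac{y\tau^2}{s^2}\,f_0'(y)\,dy
+O\!\left(\|\Delta f\|_\infty\frac{\log n}{n^{3/2}}\right),\label{smooth}\\
\left(\E\Big|\int f\,d\mu_n-\int f\,d\sigma\Big|^2\right)^{1/2}\le\frac{C\|\Delta f\|_\infty}{n}.\label{L2}
\end{gather}
\item[(iii)] $\displaystyle W_1(\bar\mu_n,\sigma)=\frac{\log n}{dn}+O\!\left(\frac1n\right)$.
\item[(iv)] Let $\varrho$ be the distance between two independent uniform points of the unit disc. For every $u\ge0$,
\[
\sqrt n\,F_n(u/\sqrt n)\longrightarrow u\;\E\erf\big(\sqrt d\,u\varrho/2\big).
\]
Moreover, $\sqrt{dn}\,\sup_y|F_n(y)-y|\to\max_{u\ge0}u\,\E\erfc(u\varrho/2)$.
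\end{enumerate}
\end{teo}

The order $n^{-1}\log n$ suggested in \cite{Shapiro} is therefore exact for the mean measure tested against Lipschitz functions. For $C^2$ functions the logarithm is absent, and \eqref{smooth} shows that the order in \eqref{L2} is optimal.

\begin{rmk}\label{prob}
For the pencil, the law can be sampled as follows. Draw an odd integer $M$ with distribution $(\pi_m)$, and let $X$ be a coordinate of a uniform point of $\Sp^{M+1}$. Under $\bar\mu_n$, the variable $|Y|$ is distributed as the maximum of $|X|$ and an independent uniform variable on $[0,1]$. See \eqref{repr}.
\end{rmk}

Section \ref{tools} reduces the problem to the elliptic Ginibre ensemble. Section \ref{comp} computes the mean logarithmic energy of that ensemble and bounds its variance. The two theorems are proved in Sections \ref{proofmain} and \ref{proofrates}, and Section \ref{disc} gives examples.

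\section{Technical tools and proof of Main Theorem}

The main step is to write the law of the difference of two eigenvalues as a mixture whose weights do not depend on $z$. The logarithmic moment of each component of the mixture can then be found in closed form.

\subsection{Technical tools}\label{tools}

\subsubsection{Level crossings and logarithmic energy}

For $0\le\tau\le1$ and independent GUE matrices $A,B$, the \emph{elliptic Ginibre matrix} is
\[
Z_\tau=\sqrt{\tfrac{1+\tau}2}\,A+i\sqrt{\tfrac{1-\tau}2}\,B .
\]
Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues, in uniformly random order, and set
\[
\mathcal E_\tau=\sum_{j<k}\log|\lambda_j-\lambda_k|^2 .
\]
We always write $s=\sqrt{1-\tau^2}$.

\begin{lemma}\label{red}
Let $G(z)=\log|D(z)|-\frac N2\log(1+|z|^2)$. For each $z$, the variable $G(z)$ has the law of $\mathcal E_\tau$, where $\tau$ is given by \eqref{taus} with $y=|Y(z)|$. Almost surely, for all $f\in C^2(\Sp^2)$,
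\begin{equation}\label{PL}
\int f\,d\mu_n-\int f\,d\sigma=\frac2N\int G\,\Delta f\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Write $H(z)=(1+|z|^2)^{d/2}\sum_kv_kH_k$. Then $v$ is a unit vector of $\C^{d+1}$ and
\[
\Big|\sum_kv_k^2\Big|=\left(\frac{|1+z^2|}{1+|z|^2}\right)^d=\tau .
\]
After multiplying $v$ by a number of modulus one, we may assume that $\sum v_k^2=\tau$. The real and imaginary parts of $v$ are then orthogonal, with squared norms $(1\pm\tau)/2$. Hence $\sum v_kH_k$ has the law of $Z_\tau$. The first claim follows because the discriminant is homogeneous of degree $n(n-1)$ in the matrix. Identity \eqref{PL} is the Poincar\'e--Lelong formula for $D$; see \cite{EK} for its use with random polynomials.
\end{proof}

\subsubsection{The elliptic ensemble}

Suppose from now on that $\tau<1$. Let
\[
\omega(z)=\frac1{\pi s}\exp\left(-\frac{|z|^2-\tau\re z^2}{s^2}\right).
\]
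This is the density of a centered complex Gaussian variable $\xi$ with $\E|\xi|^2=1$ and $\E\xi^2=\tau$. It is classical \cite{DGIL,FKS} that the eigenvalues of $Z_\tau$ have joint density proportional to
\begin{equation}\label{jpdf}
\prod_{j<k}|\lambda_j-\lambda_k|^2\prod_j\omega(\lambda_j).
\end{equation}
Define rescaled Hermite polynomials $p_m$ by
\[
e(a,z):=\exp\big(az-\tau a^2/2\big)=\sum_{m\ge0}p_m(z)\frac{a^m}{\sqrt{m!}} .
\]
They have real coefficients, degree $m$ and parity $(-1)^m$. We use the Fourier transform $\widehat F(\kappa)=\int F(z)e^{2i\re(\kappa z)}d^2z$. Writing $\kappa^2=re^{i\theta}$, we put
\[
\alpha=1+\tau\cos\theta,\qquad\beta=1+\tau^2+2\tau\cos\theta ,
\]
and $\langle\cdot\rangle$ denotes the average over $\theta$. The Laguerre polynomials are denoted by $L_m^{(a)}$, with $L_m=L_m^{(0)}$. The next lemma is a standard oscillator computation.

\begin{lemma}\label{four}
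The $p_m$ are orthonormal in $L^2(\omega)$, and the Fourier transform of $|p_m|^2\omega$ is $e^{-r\alpha}L_m(r\beta)$.
\end{lemma}

\begin{proof}
Let $\eta=\kappa+\tau\bar\kappa$, so that $|\eta|^2=r\beta$. A Gaussian integration gives
\[
\E\big[e(a,\xi)\,e(b,\bar\xi)\,e^{2i\re(\kappa\xi)}\big]=\exp\big(ab+ia\bar\eta+ib\eta-r\alpha\big).
\]
For $\kappa=0$ this is orthonormality. For general $\kappa$, compare the coefficients of $a^mb^m$ and use $L_m(x)=\sum_l\binom ml(-x)^l/l!$.
\end{proof}

Put $\varphi_m=p_m\sqrt\omega$. By \eqref{jpdf}, the eigenvalue density is $|\Psi|^2$, where $\Psi=\varphi_0\wedge\dots\wedge\varphi_{n-1}$ is the normalized Slater determinant. The eigenvalues thus form a determinantal process with kernel $K(z,w)=\sum_{m<n}\varphi_m(z)\overline{\varphi_m(w)}$ and intensity $\rho(z)=K(z,z)$. Both $|K(z,w)|^2$ and the two-point function are bounded by $\rho(z)\rho(w)$.

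\begin{lemma}\label{hsq}
Let $h(z,w)=\log(|z-w|^2/n)$. Then, with an absolute constant $C$,
\[
\iint h(z,w)^2\rho(z)\rho(w)\,d^2z\,d^2w\le Cn^2\log^2(2/s).
\]
\end{lemma}

\begin{proof}
The entire functions $(\pi s)^{-1/2}p_m(z)e^{\tau z^2/(2s^2)}$ are orthonormal for the weight $e^{-|z|^2/s^2}$. Comparison with the reproducing kernel of that Fock space gives $\rho\le1/(\pi s^2)$. Schur's inequality gives $\int|z|^2\rho\le\E\tr Z_\tau Z_\tau^*=n^2$.

Let $\zeta,\zeta'$ be independent copies of $\lambda_1/\sqrt n$. The two bounds imply
\[
\Pp\big(|\zeta-\zeta'|^2\le e^{-x}\big)\le e^{-x}/s^2,\qquad \E|\zeta-\zeta'|^2\le4 .
\]
Therefore $\E\big(\log|\zeta-\zeta'|^2\big)^2\le C\log^2(2/s)$, as required.
\end{proof}

\subsection{The logarithmic energy}\label{comp}

We first find the law of the difference of two eigenvalues. The separation into center of mass and relative angular momentum is the one familiar from the quantum Hall effect \cite{Haldane}.

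\begin{prop}\label{mix}
For every $\tau<1$, the variable $(\lambda_1-\lambda_2)/\sqrt2$ has density
\[
\sum_{m\ \mathrm{odd}}\pi_m\,|p_m(v)|^2\,\omega(v).
\]
In particular, $\sum_{m\ \mathrm{odd}}\pi_m=1$.
\end{prop}

\begin{proof}
Let $u=(z+w)/\sqrt2$ and $v=(z-w)/\sqrt2$. Then $\omega(z)\omega(w)=\omega(u)\omega(v)$ and
\[
e(a,z)\,e(b,w)=e\Big(\frac{a+b}{\sqrt2},u\Big)\,e\Big(\frac{a-b}{\sqrt2},v\Big).
\]
Comparing the coefficients of $a^jb^k$ yields an expansion
\begin{equation}\label{split}
p_j(z)p_k(w)=\sum_{m=0}^{j+k}U^m_{jk}\;p_{j+k-m}(u)\,p_m(v)
\end{equation}
whose coefficients do not depend on $\tau$. At $\tau=0$ we have $p_m(z)=z^m/\sqrt{m!}$, which identifies them with \eqref{U}.

The density of $(\lambda_1,\lambda_2)$ is
\[
\frac1{2n(n-1)}\sum_{j,k=0}^{n-1}\big|p_j(z)p_k(w)-p_j(w)p_k(z)\big|^2\,\omega(z)\omega(w).
\]
Exchanging $z$ and $w$ changes $v$ to $-v$. The difference inside the modulus is therefore twice the part of \eqref{split} with $m$ odd. Integration in $u$ removes the cross terms, by orthonormality, and leaves the stated density.
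\end{proof}

Define $\ell_m(\tau)=\int\log|v|^2\,|p_m(v)|^2\omega(v)\,d^2v$. Proposition \ref{mix} gives
\begin{equation}\label{energy}
\E\,\mathcal E_\tau=\binom n2\big(\log2+g(\tau)\big),\qquad g=\sum_{m\ \mathrm{odd}}\pi_m\ell_m .
\end{equation}
Since $\sum_{i\ge0}c_i\tau^{2i}=1/s$, we may write
\[
R_k:=s\sum_{i>k}c_i\tau^{2i}=1-s\sum_{i=0}^kc_i\tau^{2i}.
\]
The relation $2ic_i=(2i-1)c_{i-1}$ makes the derivative of the last expression telescope:
\begin{equation}\label{Rder}
\frac{dR_k}{ds}=-(2k+1)\,c_k\,(1-s^2)^k .
\end{equation}

\begin{prop}\label{logm}
For $k\ge0$,
\begin{equation}\label{ell}
\ell_{2k+1}(\tau)-\ell_{2k+1}(0)=\log\frac{1+s}2+\sum_{i=0}^{k-1}\frac{R_i}{(2i+1)(2i+2)}+\frac{R_k}{2k+1}.
\end{equation}
Consequently $\ell_{2k+1}$ is bounded, and $\tau\,\ell_{2k+1}'(\tau)=R_k$.
\end{prop}

\begin{proof}
Let $F$ be an even Schwartz function with integral zero. The formula for the Fourier transform of the logarithm gives
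\[
\int F(v)\log|v|^2\,d^2v=-\frac1\pi\int\frac{\widehat F(\kappa)}{|\kappa|^2}\,d^2\kappa
=-\Big\langle\int_0^\infty\widehat F\,\frac{dr}r\Big\rangle .
\]
By Lemma \ref{four} and Frullani's integral,
\[
\ell_0(\tau)-\ell_0(0)=\langle\log\alpha\rangle=\log\frac{1+s}2 .
\]
For $m\ge1$ we have $L_m(x)-L_{m-1}(x)=\sum_{l=1}^m\binom{m-1}{l-1}(-x)^l/l!$. Integrating term by term,
\[
\ell_m-\ell_{m-1}=\frac1m\Big(1-\big\langle(1-\beta/\alpha)^m\big\rangle\Big).
\]
Substitute $\cos\phi=(\tau+\cos\theta)/(1+\tau\cos\theta)$. Then $1-\beta/\alpha=-\tau\cos\phi$ and $d\theta=s\,d\phi/(1-\tau\cos\phi)$. Expanding the denominator, we get
\[
\big\langle(1-\beta/\alpha)^m\big\rangle=(-1)^m s\sum_{2l\ge m}c_l\tau^{2l}.
\]
This is $-R_i$ when $m=2i+1$ and $R_i$ when $m=2i+2$. Summing over $m\le2k+1$ proves \eqref{ell}.

Now differentiate \eqref{ell}, using \eqref{Rder} and $c_i/(2i+2)=c_i-c_{i+1}$:
\begin{align*}
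\tau^2\frac{d\ell_{2k+1}}{ds}
&=1-s-\sum_{i<k}(c_i-c_{i+1})\tau^{2i+2}-c_k\tau^{2k+2}\\
&=-s+s^2\sum_{i\le k}c_i\tau^{2i}=-sR_k .
\end{align*}
The last claim follows from $ds/d\tau=-\tau/s$.
\end{proof}

The next two propositions are needed only for Theorem \ref{rates}.

\begin{prop}\label{weights}
For all odd $m\ge1$,
\begin{equation}\label{piest}
\pi_m\le\frac6n,\qquad\Big|\pi_m-\frac4n\Big|\le\frac{C\sqrt m}{n^{3/2}} .
\end{equation}
If $M$ has distribution $(\pi_m)$, then $M/n$ converges in law to $\varrho^2/2$.
\end{prop}

\begin{proof}
For $m>2n-3$ we have $\pi_m=0$ and \eqref{piest} is clear, so let $m\le2n-3$. We work at $\tau=0$.

Fix $L$ with $m\le L\le2n-2$. Since \eqref{split} is a change of orthonormal basis, the numbers $(U^m_{jk})^2$ form a probability distribution on the pairs with $j+k=L$. The operator
\[
z\partial_z-w\partial_w=u\partial_v+v\partial_u
\]
multiplies $p_j(z)p_k(w)$ by $j-k$. Applying it to $p_{L-m}(u)p_m(v)$ and taking norms gives
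\[
\sum_{j+k=L}(j-k)^2(U^m_{jk})^2=m(L-m+1)+(m+1)(L-m)\le6mn .
\]
The condition $j,k\le n-1$ fails only if $|j-k|\ge2n-1-L$. By Chebyshev's inequality, the probabilities of this event, summed over $L$, are at most
\[
\sum_{l\ge1}\min\big(1,6mn/l^2\big)\le2\sqrt{6mn}.
\]
There are $2n-1-m$ values of $L$, so
\[
2n-1-m-2\sqrt{6mn}\le\binom n2\pi_m\le2n-1 .
\]
This implies \eqref{piest}.

By Proposition \ref{mix} at $\tau=0$, we can couple $M$ with $T=|\lambda_1-\lambda_2|^2/2$ so that, given $M$, the variable $T$ is Gamma distributed with shape $M+1$. Then $\E(T-M-1)^2=\E(M+1)\le2n$. The circular law \cite{BC} says that the empirical measure of the $\lambda_j/\sqrt n$ converges in probability to the uniform law on the disc. Hence $T/n$, and with it $M/n$, converges in law to $\varrho^2/2$.
\end{proof}

\begin{prop}\label{var}
For $\tau<1$ we have $\Var\mathcal E_\tau\le Cn^2\log^2(2/s)$.
\end{prop}

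\begin{proof}
Up to an additive constant, $\mathcal E_\tau$ equals $S=\sum_{j<k}h(\lambda_j,\lambda_k)$, with $h$ as in Lemma \ref{hsq}. Complete $\varphi_0,\dots,\varphi_{n-1}$ to an orthonormal basis of $L^2(\C)$ by functions $\psi_a$. Then $\Var S$ is the sum of $|(\Psi',S\Psi)|^2$ over the Slater determinants $\Psi'\ne\Psi$ in this basis. We evaluate these coefficients by the Slater--Condon rules \cite[Section 2.3]{SO}. They vanish if more than two orbitals of $\Psi$ are replaced.

If $\varphi_j,\varphi_k$ are replaced by $\psi_a,\psi_b$, the coefficient is $\pm(\psi_a\wedge\psi_b,\,h\,\varphi_j\wedge\varphi_k)$. By Bessel's inequality these terms contribute at most
\[
\sum_{j<k<n}\|h\,\varphi_j\wedge\varphi_k\|^2=\E\sum_{j<k}h(\lambda_j,\lambda_k)^2\le Cn^2\log^2(2/s).
\]

If only $\varphi_j$ is replaced, by $\psi_a$, the coefficient is $\pm(\psi_a,(V-Q)\varphi_j)$. Here $V$ is multiplication by $V(z)=\int h(z,w)\rho(w)\,d^2w$, and $Q$ is the operator with kernel $hK$. Let $P$ be the projection with kernel $K$. These terms contribute at most
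\[
2\|Q\|_{HS}^2+2\|(1-P)VP\|_{HS}^2 .
\]
Lemma \ref{hsq} bounds the first summand. For the second,
\[
\|(1-P)VP\|^2_{HS}=\frac12\iint|V(z)-V(w)|^2\,|K(z,w)|^2\le n\,\|\nabla V\|_\infty^2 ,
\]
because $\frac12\iint|z-w|^2|K(z,w)|^2=\E|\tr Z_\tau|^2=n$.

It remains to show that $\|\nabla V\|_\infty\le C\sqrt n\log(2/s)$. Lemma \ref{four} and the identity $\sum_{m<n}L_m=L^{(1)}_{n-1}$ give $\widehat\rho=e^{-r\alpha}L^{(1)}_{n-1}(r\beta)$. Since $\alpha\ge\beta/2$, Fourier inversion yields
\[
\|\nabla V\|_\infty\le C\int\frac{|\widehat\rho(\kappa)|}{|\kappa|}\,d^2\kappa
\le C\,\langle\beta^{-1/2}\rangle\int_0^\infty e^{-x/2}\big|L^{(1)}_{n-1}(x)\big|\frac{dx}{\sqrt x}.
\]
We have $\beta=(1-\tau)^2+4\tau\cos^2(\theta/2)$ and $1-\tau\ge s^2/2$, so $\langle\beta^{-1/2}\rangle\le C\log(2/s)$.

In the last integral, the range $x\le1/n$ contributes at most $2\sqrt n$, since $e^{-x/2}|L_m(x)|\le1$ \cite{Szego}. For the other range we use the connection formula
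\[
L^{(1)}_{n-1}=\sum_{k<n}\frac{(3/4)_{n-1-k}}{(n-1-k)!}\,L_k^{(1/4)},
\]
which follows from the generating function. By orthogonality,
\[
\int_0^\infty x^{1/4}e^{-x}L^{(1)}_{n-1}(x)^2\,dx\le C\sum_{k<n}\frac{(k+1)^{1/4}}{(n-k)^{1/2}}\le Cn^{3/4}.
\]
As $\int_{1/n}^\infty x^{-5/4}dx=4n^{1/4}$, the Cauchy--Schwarz inequality bounds the contribution of $x\ge1/n$ by $C\sqrt n$.
\end{proof}

\subsection{Proof of Main Theorem}\label{proofmain}

Lemmas \ref{red} and \ref{hsq} give $\E|G|\le C_n\log(2/|Y|)$, which is integrable on the sphere. We may therefore take expectations in \eqref{PL}. By \eqref{energy},
\[
\int f\,d\bar\mu_n-\int f\,d\sigma=\frac1d\int g(\tau)\,\Delta f\,d\sigma
=\frac1d\int_0^1g(\tau)\,\big((1-y^2)f_0'\big)'\,dy .
\]
The function $g$ is bounded, and $(1-y^2)f_0'$ vanishes at both endpoints. Moreover $(1-y^2)\,d\tau/dy=-d\cdot y\tau$. Integrating by parts and applying Proposition \ref{logm}, we obtain
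\begin{equation}\label{defect}
\int f\,d\bar\mu_n-\int f\,d\sigma=\int_0^1\delta(y)f_0'(y)\,dy,
\qquad \delta(y)=y\sum_k\pi_{2k+1}R_k .
\end{equation}
Thus $\int f\,d\bar\mu_n$ depends only on $f_0$, which proves the two symmetries.

The function $\delta$ is smooth on $[0,1]$ and vanishes at $0$ and $1$. A second integration by parts gives $\int f\,d\bar\mu_n=\int_0^1f_0\,(1-\delta')\,dy$. Hence
\[
F_n(y)=y-\delta(y)=y\,s\sum_k\pi_{2k+1}\sum_{i\le k}c_i\tau^{2i}=y\,s\sum_{i=0}^{n-2}c_iq_i\tau^{2i}.
\]
This proves Theorem \ref{main}. \qed

\medskip
By \eqref{Rder}, $1-R_k$ is the probability that a coordinate of a uniform point of $\Sp^{2k+2}$ has modulus at most $s$. With $X$ as in Remark \ref{prob}, the formula therefore reads
\begin{equation}\label{repr}
F_n(y)=y\;\Pp\big(|X|\le s\big).
\end{equation}

\subsection{Proof of Theorem \ref{rates}}\label{proofrates}

\emph{Part (i).} We have $\delta(y)=ys\sum_{i\ge1}c_i(1-q_i)\tau^{2i}$. Since $1-q_i=\sum_{k<i}\pi_{2k+1}$, the bounds \eqref{piest} give
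\[
1-q_i\le\frac{6i}n,\qquad\Big|1-q_i-\frac{4i}n\Big|\le C\Big(\frac in\Big)^{3/2}.
\]
Also $\sum ic_i\tau^{2i}=\tau^2/(2s^3)$, and $c_i\le i^{-1/2}$ implies $\sum i^{3/2}c_i\tau^{2i}\le\tau^2/s^4$. This proves (i), together with
\begin{equation}\label{crude}
0\le\delta(y)\le\min\Big(y,\ \frac{3y\tau^2}{ns^2}\Big).
\end{equation}

\emph{Part (ii).} The function $((1-y^2)f_0')'$ is an average of $\Delta f$, and $f_0'(0)=0$. Hence $|f_0'(y)|\le\|\Delta f\|_\infty\,y/(1-y^2)$. Recall that $\tau^2\le1-y^2$ and $s\ge y$. By \eqref{defect}, (i) and \eqref{crude}, the error in \eqref{smooth} is at most
\[
C\|\Delta f\|_\infty\int_0^1\min\Big(\frac1n,\frac1{n^{3/2}y}\Big)dy\le C\|\Delta f\|_\infty\frac{\log n}{n^{3/2}} .
\]
The same bounds give $|\int f\,d\bar\mu_n-\int f\,d\sigma|\le3\|\Delta f\|_\infty/n$. By \eqref{PL}, Minkowski's inequality and Proposition \ref{var},
\[
\Big(\Var\int f\,d\mu_n\Big)^{1/2}\le\frac{Cn}N\|\Delta f\|_\infty\int_0^1\log\frac2y\,dy\le\frac{C\|\Delta f\|_\infty}{n}.
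\]
These two estimates prove \eqref{L2}.

\emph{Part (iii).} If $f$ is $1$-Lipschitz, then $|f_0'|\le(1-y^2)^{-1/2}$ almost everywhere, with equality for $f=\arcsin|Y|$. By Theorem \ref{main}, identity \eqref{defect} holds for such $f$ as well. Since $\delta\ge0$, Kantorovich duality gives
\[
W_1(\bar\mu_n,\sigma)=\int_0^1\frac{\delta(y)}{\sqrt{1-y^2}}\,dy .
\]
By \eqref{crude}, the range $y\le n^{-1/2}$ contributes $O(1/n)$. On the remaining range, the error term in (i) contributes at most $Cn^{-3/2}\int_{n^{-1/2}}^1y^{-2}dy=O(1/n)$. For the main term, $s^2=d\cdot y^2+O(y^4)$ shows that
\[
\frac{2y\tau^2}{s^2\sqrt{1-y^2}}=\frac2d\cdot\frac1y+O(1)\qquad\text{on }(0,1).
\]
Integrating from $n^{-1/2}$ to $1$ proves (iii).

\emph{Part (iv).} Conditionally on $M=m$, the variable $\sqrt m\,X$ converges in law to a standard normal variable $\gamma$ as $m\to\infty$. By Proposition \ref{weights}, $\sqrt n\,|X|$ converges in law to $\sqrt2\,|\gamma|/\varrho$, with $\gamma$ and $\varrho$ independent. For $y=u/\sqrt n$ we have $\sqrt n\,s\to\sqrt d\,u$. The first limit now follows from \eqref{repr}.

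The convergence is locally uniform in $u$, because the functions are monotone and the limit is continuous. By \eqref{crude} we also have $\sqrt n\,\delta(u/\sqrt n)\le3/u$. Hence the suprema converge too. \qed

\section{Discussion and examples}\label{disc}

In this section $d=1$. The weights \eqref{U} are easily evaluated for small $n$:
\[
\begin{array}{c|c|l}
n&(\pi_1,\pi_3,\dots)&F_n(y)\\ \hline
2&(1)&y^2\\[3pt]
3&(\tfrac34,\tfrac14)&y^2\big(1+\tfrac18(1-y^2)\big)\\[3pt]
4&(\tfrac{29}{48},\tfrac{14}{48},\tfrac5{48})&y^2\big(1+\tfrac{19}{96}(1-y^2)+\tfrac5{128}(1-y^2)^2\big)
\end{array}
\]
The first line corresponds to the planar density $4|\im z|/(\pi(1+|z|^2)^3)$ of \cite{GSZ}. For every $n$, the function $F_n$ is an even polynomial with rational coefficients, and $F_n(y)<y$ on $(0,1)$. So every symmetric band around the real axis contains, on average, less than its uniform share of the crossings.

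The profile in Shapiro's problem is
\[
F_n(y)=y-\frac{2(1-y^2)}{n\,y}+O\Big(\frac1{n^{3/2}y^2}\Big).
\]
Its pole at $y=0$ is cut off in a layer of width $n^{-1/2}$, and this explains the three rates in Theorem \ref{rates}. The value of the correction at the edge of the layer has order $n^{-1/2}$, and its integral has order $n^{-1}\log n$. For a smooth test function, $f_0'$ vanishes at $0$ and cancels the pole. For instance,
\[
\int Y^2\,d\bar\mu_n=\frac13+\frac8{3n}+O\big(n^{-3/2}\log n\big).
\]

The exact formula also controls the crossings closest to the real axis. It gives $F_n(y)\le a_ny^2$, with asymptotic equality as $y\to0$, where $a_n=\sum_k\pi_{2k+1}(2k+1)c_k$. Proposition \ref{weights} and the classical value $\E\varrho=128/(45\pi)$ yield
\[
a_n\sim\frac{128}{45\pi^{3/2}}\sqrt n .
\]
The probability that some crossing has $|Y|\le\varepsilon n^{-5/4}$ is therefore $O(\varepsilon^2)$, uniformly in $n$.

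Finally, \eqref{L2} shows that $n(\int f\,d\mu_n-\int f\,d\sigma)$ is bounded in $L^2$, and \eqref{smooth} gives the limit of its mean. We do not determine its limiting distribution; fluctuations are the subject of \cite[Section 10, Problem 5]{Shapiro}.

\end{document}
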